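\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Excited random walk with general steps]{The Limiting Speed of a Random Walk with General Steps Excited by Its Recent History}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walk draws each step from one of $l+1$ laws, according to the position of the average of its last $N$ steps relative to $l$ thresholds. Pinsky found the limit of the speed as $N\to\infty$ for steps $\pm1$. For general steps he found it when $l=1$, and for a delayed variant of the walk. We determine the limiting speed of the undelayed walk for every $l$, apart from ties, when the laws have an exponential moment and are stochastically increasing. The formula for the delayed walk does not carry over: with $l=2$ and steps in $\{-1,0,1\}$, the two walks can travel in opposite directions at almost maximal speed. We also give finitely many inequalities, requiring no ordering of the laws, under which the two limits agree, and a closed formula for exponential families with arbitrary bounded monotone feedback.
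\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

In most models of reinforced or excited random walk, the walker reacts to its own past at the site it currently occupies; see the surveys \cite{Pe,KZ}. Pinsky \cite{P1} introduced a walk that reacts instead to its last $N$ steps, wherever they were taken, and found its limiting speed as $N\to\infty$ when the steps are $\pm1$. (The finite-memory elephant walks of \cite{BG} are relatives of this model.) Here we study the limiting speed for general steps.

Let $P_0,\dots,P_l$ be probability measures on $\R$ with means $\mu_0<\dots<\mu_l$, and let $r_1<\dots<r_l$ be \emph{thresholds}. Put $r_0=-\infty$, $r_{l+1}=\infty$, and $\iota(m)=k$ for $r_k\le m<r_{k+1}$. Write
$$
\xi_n=X_n-X_{n-1},\qquad m_n=\frac{X_n-X_{n-N}}N .
$$
At time $n$ the walk is in a \emph{regime} $\sigma_n\in\{0,\dots,l\}$, and given the past, $\xi_{n+1}$ has law $P_{\sigma_n}$. For $n\ge1$ the regime is updated by one of the two rules
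\begin{equation}\label{rules}
\sigma_n=\iota(m_n),\qquad\qquad \sigma_n=\sigma_{n-1}+\operatorname{sgn}\big(\iota(m_n)-\sigma_{n-1}\big).
\end{equation}
The first is the rule of \cite{P1}, and the second defines the \emph{instantaneous version} of \cite{P2}. We treat both. We set $X_0=0$, and $\sigma_0,\xi_{1-N},\dots,\xi_0$ are arbitrary. The thresholds may vary with $N$: in \eqref{rules}, $\iota$ may be replaced by any nondecreasing $\iota_N:\R\to\{0,\dots,l\}$ such that $\iota_N\to\iota$ pointwise off the thresholds. Under the hypotheses of each theorem below, the speed
$$
s(N)=\lim_{n\to\infty}\frac{X_n}n
$$
exists almost surely for large $N$, and is a constant independent of the initial data.

Let
$$
\Lambda_k(\theta)=\log\int e^{\theta x}P_k(dx),\qquad I_k(w)=\sup_{\theta\in\R}\big(\theta w-\Lambda_k(\theta)\big),
$$
and let $I_k^+$ and $I_k^-$ be the same supremum taken over $\theta\ge0$ and over $\theta\le0$. Thus $I_k^+(w)=I_k(\max(w,\mu_k))$. Our standing assumptions are the following.

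\medskip
\noindent{\bf A.} $\mu_k\notin\{r_k,r_{k+1}\}$ for $0\le k\le l$.

\noindent{\bf B.} $P_{k-1}((r_k,\infty))>0$ and $P_k((-\infty,r_k))>0$ for $1\le k\le l$.

\noindent{\bf C.} Each $\Lambda_k$ is finite in a neighborhood of $0$.
\medskip

The closest earlier work is \cite{P2}. It assumes B (with the first half-line closed), C, and in place of A the stronger interlacing condition
\begin{equation}\label{inter}
\mu_0<r_1<\mu_1<\dots<r_l<\mu_l .
\end{equation}
Its main result concerns a \emph{delayed version}, which must keep each new regime for at least $N$ steps. By \cite[Theorem 1]{P2}, the speed of that version tends to $\mu_{j_0}$ if $j_0$ is the unique minimizer of
\begin{equation}\label{WD}
W^D(j)=\sum_{k=1}^jI_{k-1}(r_k)+\sum_{k=j+1}^lI_k(r_k),\qquad 0\le j\le l .
\end{equation}
(The quantity maximized in \cite{P2} is a constant minus $W^D$.) For the undelayed walk, the same formula was known in two cases. One is that of steps $\pm1$ \cite{P1}, where an invariant measure can be computed exactly. The other is $l=1$ \cite[Theorem 2]{P2}. The case $l\ge2$ was left open in \cite{P2}, because of the oscillations between regimes that accompany a transition.

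Our main theorem applies when a higher regime favors higher steps, in the following weak sense.

\medskip
\noindent{\bf M.} For $1\le k\le l$, $\Lambda_{k-1}(\theta)\le\Lambda_k(\theta)$ if $\theta\ge0$, and $\Lambda_{k-1}(\theta)\ge\Lambda_k(\theta)$ if $\theta\le0$.
\medskip

\noindent This holds whenever the $P_k$ are stochastically increasing, as they are in \cite{P1}.

Let $g(m)=\mu_{\iota(m)}$. By A, the function $g(m)-m$ changes sign from $+$ to $-$ exactly at those means with $r_k<\mu_k<r_{k+1}$. Call these $a_0<\dots<a_d$. It changes sign from $-$ to $+$ exactly at those thresholds with $\mu_{k-1}<r_k<\mu_k$. Call these $b_1<\dots<b_d$. Then $a_{j-1}<b_j<a_j$. Under \eqref{inter} we have $d=l$, $a_j=\mu_j$ and $b_j=r_j$.

For a step function $y$ (one with finitely many pieces), put $m_y(t)=\int_{t-1}^ty$. For $i<j$ define
\begin{equation}\label{V}
V(i,j)=\inf\int_0^TI^+_{\iota(m_y(t))}\big(y(t)\big)\,dt .
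\end{equation}
The infimum is over $T\ge1$ and over step functions $y$ on $(-\infty,T]$ with $y=a_i$ on $(-\infty,0)$ and $y\ge a_j$ on $[T-1,T]$. For $i>j$ use $I^-$, $\iota(m_y(t)-)$ and $y\le a_j$ instead. A \emph{$j$-tree} on $\{0,\dots,d\}$ has one arrow $i\to i'$ out of each $i\ne j$, no arrow out of $j$, and no cycles. Put
$$
W(j)=\min_{j\text{-trees}}\ \sum_{i\to i'}V(i,i').
$$

\begin{theorem}\label{main}
Assume A, B, C and M. Let $j_-$ and $j_+$ be the smallest and the largest minimizers of $W$. Then
$$
a_{j_-}\le\liminf_{N\to\infty}s(N)\le\limsup_{N\to\infty}s(N)\le a_{j_+}.
$$
In particular, if $W$ has a unique minimizer $j_0$, then $\lim_{N\to\infty}s(N)=a_{j_0}$.
\end{theorem}

\noindent{\bf Remark.} Suppose that \eqref{inter} also holds. We show in section \ref{s:example} that
\begin{equation}\label{adjacent}
V(k-1,k)=I_{k-1}(r_k),\qquad V(k,k-1)=I_k(r_k).
\end{equation}
So $W^D(j)$ is the cost of the $j$-tree that uses only nearest-neighbor arrows. A longer arrow may give a cheaper tree, because large steps made before one threshold is crossed are still in the window when the next one is approached. The following example shows that this can change the answer completely.

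\begin{theorem}\label{example}
Let $l=2$, $r_1=-\frac1{20}$ and $r_2=\frac3{10}$. Let $P_0,P_1,P_2$ give the points $(-1,0,1)$ the masses
$$
(1-p,\,0,\,p),\qquad(p,\,1-2p,\,p),\qquad(p^2,\,0,\,1-p^2).
$$
For all sufficiently small $p>0$, these laws are stochastically increasing and satisfy B, C and \eqref{inter}. The limiting speed of the delayed version is $-1+2p$, whereas $\lim_{N\to\infty}s(N)=1-2p^2$.
\end{theorem}

We next give a criterion for \eqref{WD} to remain valid. It does not require M. Under \eqref{inter}, B and C, let $\alpha_k>0$ be the maximizer of $\theta r_k-\Lambda_{k-1}(\theta)$, and let $\beta_k<0$ be the maximizer of $\theta r_k-\Lambda_k(\theta)$.

\begin{theorem}\label{criterion}
Assume \eqref{inter}, B and C. Suppose that for all $1\le q\le q'\le l$,
\begin{equation}\label{noshort}
\begin{aligned}
\Lambda_k(\alpha_q+\dots+\alpha_{q'})&\le\Lambda_{q-1}(\alpha_q)+\dots+\Lambda_{q'-1}(\alpha_{q'}),&&0\le k<q,\\
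\Lambda_k(\beta_q+\dots+\beta_{q'})&\le\Lambda_q(\beta_q)+\dots+\Lambda_{q'}(\beta_{q'}),&&q'\le k\le l.
\end{aligned}
\end{equation}
If $W^D$ has a unique minimizer $j_0$, then $\lim_{N\to\infty}s(N)=\mu_{j_0}$.
\end{theorem}

\noindent{\bf Remark 1.} For $l=1$ both lines of \eqref{noshort} are identities. We thus recover \cite[Theorem 2]{P2}, except in the boundary case where the support of $P_0$ ends at $r_1$.

\noindent{\bf Remark 2.} Suppose that $P_k(dx)=e^{\theta_kx-\Lambda(\theta_k)}\nu(dx)$, where $\Lambda$ is the logarithmic moment generating function of $\nu$, assumed finite. In the first line of \eqref{noshort}, the right side is the integral of the increasing function $\Lambda'$ over the disjoint intervals $[\theta_{n-1},\theta_{n-1}+\alpha_n]$, $q\le n\le q'$. The left side is its integral over one interval of the same total length, starting at $\theta_k\le\theta_{q-1}$. So the inequality holds. It is strict unless $q=q'=k+1$, in which case it is an identity for all laws. The second line is similar. Consequently Theorem \ref{criterion} covers normal laws with equal variances, and also normal laws with slightly different variances, which violate M.

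\noindent{\bf Remark 3.} The example of Theorem \ref{example} is therefore as small as possible. With one threshold, or with laws that share a two-point support, the delayed and undelayed limits agree.

\medskip
For exponential families, we can dispense with interlacing and with a finite number of thresholds. Let $\nu$ be a nondegenerate law whose logarithmic moment generating function $\Lambda$ is finite on $\R$. Let $I$ be the Legendre transform of $\Lambda$, and let $\nu_\theta(dx)=e^{\theta x-\Lambda(\theta)}\nu(dx)$.

\begin{theorem}\label{expfam}
Let $\vartheta_N:\R\to\R$ be uniformly bounded nondecreasing functions that converge to a nondecreasing function $\vartheta$ at its points of continuity. Consider the walk for which $\xi_{n+1}$ has law $\nu_{\vartheta_N(m_n)}$ given the past. If
$$
F(m)=I(m)-\int_0^m\vartheta(x)\,dx
$$
has a unique minimizer $m^*$, then $\lim_{N\to\infty}s(N)=m^*$.
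\end{theorem}

\noindent{\bf Remark.} Taking $\nu$ uniform on $\{-1,1\}$ gives the limiting speeds in Theorems 4(i) and 6 of \cite{P1}, in the numbering of the arXiv version.

\medskip
Two cases are not settled here. We do not find the limit when both M and \eqref{noshort} fail. Nor do we resolve ties, which \cite{P1} does for steps $\pm1$.

The costs \eqref{V}, the trees and the induced chain used below follow the approach of Freidlin and Wentzell \cite[Chapter 6]{FW}. Their theorems do not apply directly, since the dimension of the state space grows with $N$ and the dynamics is discontinuous at the thresholds. (See \cite{IR} for the difficulties caused by such discontinuities.) We avoid a full large deviation principle. Instead we estimate only the flow across each $b_j$, and then compare with a stochastically monotone chain in the sense of \cite{Da}. This reduction is carried out in section \ref{s:aux}. Theorems \ref{main}--\ref{expfam} are proved, in that order, in sections \ref{s:main}--\ref{s:exp}.

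\section{An auxiliary Markov chain and a reduction to finitely many states}\label{s:aux}

In this section we assume A, B, C and $P_l((r_l,\infty))>0$. The last condition follows from \eqref{inter}. It also follows from B and M, as noted in section \ref{s:main}. The reflection $x\mapsto-x$, $k\mapsto l-k$ preserves our class of models and the hypotheses of the theorems. So each statement about upward motion has a \emph{mirror image}, which we use without separate proof.

As in \cite{P1,P2}, we record the recent steps in a Markov chain,
$$
Z_n=(\xi_{n-N+1},\dots,\xi_n,\sigma_n).
$$
Write $\PP_z$ for its law started at $z$. For each $\eta>0$ and all large $N$, we have $\iota(m-\eta)\le\iota_N(m)\le\iota(m+\eta)$ for all $m$. Both rules in \eqref{rules} have the following property:
\begin{equation}\label{lag}
\begin{gathered}
\text{if }\iota_N(m_{n'})\le k\text{ for }\max(0,n-l)<n'\le n,\\
\text{and if }n\ge l\text{ or }\sigma_0\le k,\text{ then }\sigma_n\le k.
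\end{gathered}
\end{equation}

We first show that the speed exists. Choose $\gamma>0$ so that the sets $D_k=(r_{\min(k+1,l)}+\gamma,\infty)$ satisfy $P_k(D_k)>0$. Let $N$ be large and put $n^*=l(N+l)+N$. Suppose that $\xi_{n+1}\in D_{\sigma_n}$ for all $n<n^*$. By the mirror image of \eqref{lag} and induction on $k$, we then have $\sigma_n\ge k$ for $k(N+l)\le n\le n^*$. Hence the law of $Z_{n^*}$ dominates a fixed positive multiple of $(P_l|_{D_l})^{\otimes N}\otimes\delta_l$, whatever the initial state. This is Doeblin's condition. It gives a unique invariant law $\pi$, and the strong law for $\pi$-integrable functions from every initial state \cite[Chapters 16 and 17]{MT}. Therefore
\begin{equation}\label{speed}
s(N)=E_\pi m_0,\qquad E_\pi m_0^2\le\max_k\int x^2P_k(dx).
\end{equation}

Let $\epsilon>0$ be small; in particular, $4\epsilon$ is less than the distance between any two of the points $a_j,r_k$. Say that a state $(\xi_{1-N},\dots,\xi_0,\sigma)$ is \emph{below $w$} if $\sigma\le\iota(w)$ and
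$$
\xi_{1-n}+\dots+\xi_0\le wn+\epsilon N,\qquad 1\le n\le N .
$$
Say that it is \emph{above $w$} if $\sigma\ge\iota(w-)$ and these sums are at least $wn-\epsilon N$. Let $A_j$ be the set of states that are below $a_j$ and above $b_j$, the second condition being omitted for $j=0$. These sets are disjoint. Put $A=\bigcup_jA_j$.

\begin{lemma}\label{relax}
There are $K\in\mathbb N$ and $c>0$, depending on $\epsilon$, such that for large $N$ and every initial state, the following hold with probability at least $1-e^{-cN}$.

\noindent{\rm(a)} $Z_n\in A$ for some $1\le n\le KN$.

\noindent{\rm(b)} If $Z_0$ is below $a_i$, then $m_n\le a_i+2\epsilon$ for all $0\le n\le KN$.
\end{lemma}

The limiting dynamics in the proof is the equation $m'(t)=g(m(t))-g(m(t-1))$, which Cooke and Yorke \cite{CY} studied for Lipschitz $g$. We use a Lyapunov functional of a kind that is standard for such equations.

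\begin{proof}
Let $M_n=\sum_{n'<n}(\xi_{n'+1}-\mu_{\sigma_{n'}})$, the sum starting at $n'=0$. By C and the exponential maximal inequality, for fixed $K$ and $\eta>0$ the event
\begin{equation}\label{quiet}
\max_{n\le KN}|M_n|\le\eta N
\end{equation}
fails with exponentially small probability, uniformly in the initial state. We show that \eqref{quiet} implies (a) and (b) for suitable $K$ and $\eta\le\epsilon$.

For (b), suppose that $\sigma_{n'}\le\iota(a_i)$ for $0\le n'<n$. Then \eqref{quiet} gives $m_n\le a_i+2\epsilon$, and hence $\sigma_n\le\iota(a_i)$. So (b) follows by induction.

For (a), fix a large $K$. Suppose there are trajectories, with $N\to\infty$ and $\eta\to0$, that satisfy \eqref{quiet} but not (a). Along a subsequence, $X_{\lfloor tN\rfloor}/N$ converges uniformly on $[0,K]$ to a Lipschitz function $x$ with $y=x'\in[\mu_0,\mu_l]$. Put $m(t)=x(t)-x(t-1)$. By \eqref{lag} and its mirror image,
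$$
g(m(t)-)\le y(t)\le g(m(t))\quad\text{for a.e. }t\in(1,K).
$$
Let $\Gamma(m)=\int_0^mg$. Then $(\Gamma\circ m)'=ym'$ a.e., since both sides vanish a.e. on the set where $m$ is at a threshold. Hence $L(t)=\frac12\int_{t-1}^ty^2-\Gamma(m(t))$ satisfies
$$
L'(t)=\tfrac12\big(y(t)^2-y(t-1)^2\big)-y(t)\big(y(t)-y(t-1)\big)=-\tfrac12m'(t)^2 .
$$
The function $L$ is bounded independently of $K$. So $m$ oscillates by at most $\omega$ on some interval $[t_1-2,t_1]\subset[1,K]$, where $\omega=O(K^{-1/2})$. We take $K$ so large that $\omega<\epsilon$ and $\omega$ is less than all the positive distances $|\mu_k-r_q|$.

If $m$ meets no threshold on this interval, then $y$ equals a constant $\mu_k$ there, and $m(t_1)=\mu_k\in(r_k,r_{k+1})$. Thus $\mu_k=a_j$ for some $j$, and $Z_{\lfloor t_1N\rfloor}\in A_j$ for large $N$.

Otherwise $|m-r_q|\le\omega$ on the interval for some $q$, and $\mu_{q-1}\le y\le\mu_q$ there. Integrating gives $\mu_{q-1}-\omega\le r_q\le\mu_q+\omega$. By A, it follows that $r_q=b_j$ for some $j$. Let $t_0$ maximize $\psi(t)=x(t)-r_qt$ over $[t_1-1,t_1]$. Since $|\psi(t)-\psi(t-1)|\le\omega$ on that interval,
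$$
b_jt-\omega\le x(t_0)-x(t_0-t)\le\mu_qt\le a_jt,\qquad0\le t\le1 .
$$
For large $N$ the regime at time $\lfloor t_0N\rfloor$ is $q-1$ or $q$. Thus $Z_{\lfloor t_0N\rfloor}\in A_j$. In both cases we have a contradiction.
\end{proof}

\begin{proposition}\label{reduce}
Let $v(i,j)\in[0,\infty)$, $i\ne j$, satisfy
\begin{equation}\label{mono}
v(i,j)\le v(i',j')\quad\text{if }i'\le i<j\le j'\text{ or }i'\ge i>j\ge j'.
\end{equation}
Suppose that for every $\delta>0$ and all sufficiently small $\epsilon$, the following statements hold for all $i<j$, together with their mirror images.

\smallskip
\noindent{\rm(U)} For each $T$, for large $N$ and all $z$ below $a_i$,
$$
\PP_z(Z_n\text{ is above }b_j\text{ for some }n\le TN)\le e^{-N(v(i,j)-\delta)}.
$$
{\rm(L)} For some $T\in\mathbb N$, for large $N$ and all $z$ above $a_i$,
$$
\PP_z(Z_{TN}\text{ is above }a_j)\ge e^{-N(v(i,j)+\delta)}.
$$
Then the conclusion of Theorem \ref{main} holds, with $W$ formed from $v$ in place of $V$.
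\end{proposition}

\begin{proof}
By symmetry it suffices to bound the $\limsup$. Put $p_i=\pi(A_i)$ and $\tau=\min\{n\ge1:Z_n\in A\}$. For $1\le q\le d$, write $A_{<q}=\bigcup_{i<q}A_i$ and $A_{\ge q}=A\setminus A_{<q}$. The measure $\pi|_A$ is invariant for the chain induced on $A$, so
$$
\Phi_q:=\PP_\pi(Z_0\in A_{<q},\,Z_\tau\in A_{\ge q})=\PP_\pi(Z_0\in A_{\ge q},\,Z_\tau\in A_{<q}).
$$
Lemma \ref{relax}(a) gives $\PP_z(\tau>TN)\le e^{-cN\lfloor T/K\rfloor}$. Choose $T$ with $c\lfloor T/K\rfloor>\max v$. Every state in $A_{\ge q}$ is above $b_q$, so (U) yields
\begin{equation}\label{up}
\Phi_q\le2\sum_{i<q}p_ie^{-N(v(i,q)-\delta)}.
\end{equation}

Now start in $A_i$, with $i\ge q$. By the mirror image of (L), the chain gets below $a_{q-1}$ in $O(N)$ steps with probability at least $e^{-N(v(i,q-1)+\delta)}$. From there, by Lemma \ref{relax}, it visits $A_{<q}$ within $KN$ further steps with probability at least $\frac12$. Let $K'N$ bound the total number of steps. On such a trajectory there is an $n<K'N$ such that $Z_n\in A_{\ge q}$ and the next visit to $A$ is in $A_{<q}$. By stationarity,
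\begin{equation}\label{down}
K'N\Phi_q\ge\frac12\sum_{i\ge q}p_ie^{-N(v(i,q-1)+\delta)}.
\end{equation}

Define a stochastic matrix $R$ on $\{0,\dots,d\}$ by
$$
R(i,j)=e^{-N(v(i,j)+\delta)}\ \ (j>i),\qquad R(i,j)=e^{-N(v(i,j)+4\delta)}\ \ (j<i).
$$
For large $N$ its diagonal entries exceed $\frac12$. By \eqref{mono}, $\sum_{j\ge q}R(i,j)$ is then nondecreasing in $i$, so $R$ preserves stochastic order. By \eqref{mono}, \eqref{up} and \eqref{down}, for large $N$,
$$
\sum_{i\ge q}\sum_{j<q}p_iR(i,j)\le d\sum_{i\ge q}p_iR(i,q-1)\le\sum_{i<q}p_iR(i,q)\le\sum_{i<q}\sum_{j\ge q}p_iR(i,j).
$$
This says that $\hat pR$ stochastically dominates $\hat p$, where $\hat p$ is the vector $(p_i)$ normalized to have sum $1$. Iterating, we see that the invariant law $\bar p$ of $R$ dominates $\hat p$.

By the Markov chain tree theorem \cite[Chapter 6, Lemma 3.1]{FW}, $\bar p_j$ is proportional to the sum over $j$-trees of $\prod_{i\to i'}R(i,i')$. Hence
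$$
\bar p_j\le\mathrm{const}\cdot e^{-N(W(j)-\min W-3d\delta)}.
$$
If $\delta$ is small enough, it follows that $\sum_{j>j_+}p_j$ is exponentially small in $N$. Apply Lemma \ref{relax}(a) at time $0$ and Lemma \ref{relax}(b) at time $\tau$. This gives
$$
\PP_\pi(m_{KN}>a_{j_+}+2\epsilon)\le2e^{-cN}+KN\sum_{j>j_+}p_j\longrightarrow0 .
$$
By stationarity and \eqref{speed}, $\limsup s(N)\le a_{j_+}+2\epsilon$. Now let $\epsilon\to0$.
\end{proof}

We will verify (L) by the usual change of measure. It rests on the formula
\begin{equation}\label{entropy}
I_k^+(w)=\inf\Big\{H(Q\,|\,P_k):\ \int x\,Q(dx)\ge w\Big\},
\end{equation}
where $H$ is relative entropy. The infimum is approached by exponential tilts of truncations of $P_k$, as in the proof of Cram\'er's theorem \cite[Section 2.2.1]{DZ}.

\begin{lemma}\label{steer}
Let $T\in\mathbb N$, and let $y$ be a step function with $y=a_i$ on $[-1,0)$ and $y\ge a_j$ on $[T-1,T]$. Let $f\ge0$ be a finite step function such that, for all but finitely many $t\in[0,T]$,
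$$
I_k^+(y(t))\le f(t)\quad\text{for all }k\ge\iota(m_y(t)-3\epsilon).
$$
Then
$$
\liminf_{N\to\infty}\frac1N\log\inf_{z\text{ above }a_i}\PP_z(Z_{TN}\text{ is above }a_j)\ge-\int_0^Tf .
$$
\end{lemma}

\begin{proof}
Change $y$ to $\mu_0$ at the exceptional points; this affects the sums below only by $O(1)$. Let $\mathcal S_n$ be the event that
$$
X_{n_2}-X_{n_1}\ge\sum_{n_1\le n'<n_2}y(n'/N)-\tfrac12\epsilon N\quad\text{for all }0\le n_1\le n_2\le n .
$$
For large $N$, on $\mathcal S_n$ we have $m_{n'}\ge m_y(n/N)-2\epsilon$ for $\max(0,n-l)<n'\le n$. The mirror image of \eqref{lag} then gives $\sigma_n\ge\iota(m_y(n/N)-3\epsilon)$. Thus $I^+_{\sigma_n}(y(n/N))\le f(n/N)$ on $\mathcal S_n$. Also, $Z_{TN}$ is above $a_j$ on $\mathcal S_{TN}$.

Fix $\delta>0$. For each regime $k$ and each value $w$ of $y$ with $I_k^+(w)<\infty$, use \eqref{entropy} to choose a law $Q_{k,w}$ with finite mean at least $w$ and with $H(Q_{k,w}|P_k)\le I_k^+(w)+\delta$. For the other pairs put $Q_{k,w}=P_k$. Run the walk with $\xi_{n+1}$ drawn from $Q_{\sigma_n,y(n/N)}$.

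Only finitely many laws occur. So by the law of large numbers, two things hold with probability tending to $1$, uniformly in $z$. The partial sums of the centered steps stay within $\epsilon N/4$ of zero, and the log-likelihood ratio is within $\delta N$ of the sum of the entropies used. On this event $\mathcal S_n$ holds for all $n\le TN$, by induction on $n$, and the log-likelihood ratio is at most $N(\int f+(T+2)\delta)$. Therefore $\PP_z(\mathcal S_{TN})\ge\frac12e^{-N(\int f+(T+2)\delta)}$ for large $N$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

We verify the hypotheses of Proposition \ref{reduce} with $v=V$. By symmetry we consider only $i<j$. After a translation of the steps and thresholds, we may assume that $\mu_0=0$. Put
$$
c_\rho(y,t)=I^+_{\iota(m_y(t)+\rho)}(y(t)).
$$
By M, $I_k^+$ is nonincreasing in $k$. So $c_\rho(y,t)$ does not increase when $\rho$ is raised, or when $y$ is raised at times before $t$. This gives \eqref{mono}.

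Let $h_k=\sup\operatorname{supp}P_k=\lim_{\theta\to\infty}\Lambda_k(\theta)/\theta$. By M the $h_k$ are nondecreasing, and by B we have $h_{k-1}>r_k$. In particular $P_l((r_l,\infty))>0$. The value $I_k^+(w)$ is finite for $w<h_k$ and infinite for $w>h_k$. Choose numbers $w_k<h_k$ such that, for $1\le k\le l$,
$$
w_{k-1}>r_k,\qquad w_k=w_{k-1}\text{ if }h_k=h_{k-1},\qquad w_k>h_{k-1}\text{ if }h_k>h_{k-1}.
$$
Put $C_0=\max_kI_k^+(w_k)<\infty$.

If $y\ge r_k$ on the last unit interval, then appending the value $w_k$ for one unit of time costs at most $C_0$. Repeating this until $y\ge r_{\iota(a_j)}$ on the last unit interval, and then appending $a_j$, shows that $V(i,j)<\infty$. We also note that
\begin{equation}\label{climb}
\begin{gathered}
\text{a path with }y\ge b_j\text{ on its last unit interval can be prolonged}\\
\text{at no cost to one with }y\ge a_j\text{ on its last unit interval.}
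\end{gathered}
\end{equation}
Indeed, if $y\ge w$ on the last unit interval, with $w\in[b_j,a_j)$, append the value $g(w)\in(w,a_j]$ for one unit of time. This is free because $m_y\ge w$ throughout. Since $g$ takes finitely many values, $a_j$ is reached after finitely many repetitions.

The next lemma deals with the discontinuities. It moves a path clear of the thresholds at a small cost, however often the path meets them.

\begin{lemma}\label{lift}
For every $\kappa>0$ there is $\rho=\rho_\kappa>0$ with the following property. Let $y\ge0$ be a step function equal to $a_i$ on $(-\infty,t_0)$, with $\int_{t_0}^{t_1}c_\rho(y,t)\,dt<\infty$. Then there is a step function $\tilde y\ge y$, equal to $y$ outside $[t_0-1,t_1)$, such that
$$
c_{-\rho}(\tilde y,t)\le c_\rho(y,t)+\kappa,\qquad t_0-1\le t<t_1 .
$$
\end{lemma}

\begin{proof}
Let $c\in(0,1)$ be a small constant depending only on the model. Let $\zeta\in(0,1)$ be small, with $C_0\zeta\le\kappa$. Put $\gamma_k=(c\zeta)^k$ and $\rho=\gamma_l/2$. Define
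$$
k(t)=\max\{k\le l:\ m_y(t)\ge r_k-\gamma_k\}\ge\iota(m_y(t)+\rho),
$$
and on $[t_0-1,t_1)$ let
$$
\tilde y(t)=y(t)+\zeta\big(w_{k(t)}-y(t)\big)^+ .
$$
By convexity, $I^+_{k(t)}(\tilde y(t))\le I^+_{k(t)}(y(t))+C_0\zeta$. So it suffices to show that $m_{\tilde y}(t)\ge r_k+\rho$ when $k=k(t)\ge1$.

This is clear for $t<t_0$, and also when $m_y(t)\ge r_k+\rho$. In the remaining case it is enough to prove that the gain $m_{\tilde y}(t)-m_y(t)$ is at least $2\gamma_k$. Let $q\le k-1$ be the least index with $h_q=h_{k-1}$.

If $k(\cdot)\ge q$ throughout $[t-1,t]$, then the gain is at least
$$
\zeta\big(w_q-m_y(t)\big)\ge\zeta(w_{k-1}-r_k-\rho)\ge2c\zeta\ge2\gamma_k .
$$

Otherwise $q\ge1$, and during $[t-1,t]$ the function $m_y$ crosses the interval $(r_q-\gamma_q,\,r_q-\gamma_q/2)$ upward. While $m_y$ is in this interval, we have $k(\cdot)\ge q$ and $\iota(m_y+\rho)\le q-1$. Since the cost is finite, $y\le h_{q-1}<\infty$ at almost all of these times. Since $y\ge0$, also $m_y'\le h_{q-1}$ at these times. They therefore have measure at least $\gamma_q/(2h_{q-1}+2)$, and the gain is at least
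$$
\frac{\zeta(w_q-h_{q-1})\gamma_q}{2h_{q-1}+2}\ge2c\zeta\gamma_q\ge2\gamma_k .\qedhere
$$
\end{proof}

\noindent\emph{Proof of} (L). Take a path $y$ in \eqref{V} with cost at most $V(i,j)+\delta/3$. Replacing it by its positive part and prolonging it by $a_j$, we may assume that $y\ge0$ and $T\in\mathbb N$. Apply Lemma \ref{lift} with $[t_0,t_1)=[0,T)$ and $\kappa=\delta/(3T+3)$. If $3\epsilon\le\rho_\kappa$, then after a time shift by $1$, Lemma \ref{steer} applies to $\tilde y$ with $f=c_0(y,\cdot)+\kappa$. This proves (L).

\medskip
\noindent\emph{Proof of} (U). Put $\kappa=\delta/16$, and let $\epsilon$ be small, with $2\epsilon\le\rho_\kappa$. This choice does not depend on $T$. Given $T$, put $\kappa'=\kappa/(T+2)$ and let $\eta>0$ be sufficiently small in terms of $\epsilon$ and $\kappa'$. By a union bound, it suffices to estimate the probability that $Z_{n^*}$ is above $b_j$, uniformly over $1\le n^*\le TN$.

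\emph{Step 1: cutting the trajectory.} Define $0=n_0<n_1<\dots<n_U=n^*$ by letting $n_{u+1}$ be the first $n>n_u$ such that
$$
|X_n-X_{n_u}|>\eta N,\qquad\text{or}\quad n-n_u\ge\eta N,\qquad\text{or}\quad n=n^* .
$$
By C there are $\theta_0,C_1>0$ with $\Lambda_k(\pm\theta_0)\le C_1$ for all $k$. For any deterministic partition of a part of $[0,TN]$ into $U'$ pieces,
$$
E\exp\Big(\theta_0\sum_u|X_{n_{u+1}}-X_{n_u}|\Big)\le2^{U'}e^{C_1TN}.
$$
Choose $G$ with $\theta_0G-C_1T>V(i,j)+1$, and an integer $U_0>(G+T)/\eta+1$. There are only polynomially many partitions with at most $U_0$ pieces. So outside an event of probability at most $e^{-N(V(i,j)+1)}$, the sum of $|X_{n_{u+1}}-X_{n_u}|$ over $u<\min(U,U_0)$ is at most $GN$. Counting the pieces of each of the three kinds then gives $U<U_0$.

Put $\Delta_u=\lfloor X_{n_{u+1}}-X_{n_u}\rfloor$. Outside the exceptional event, the data $(n_u),(\Delta_u)$ take polynomially many values. Fix one value that can occur with $Z_0$ below $a_i$ and $Z_{n^*}$ above $b_j$. It suffices to show that it has probability at most $e^{-N(V(i,j)-\delta/2)}$.

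\emph{Step 2: the probability of the data.} Define $y=a_i$ on $(-\infty,0)$, and
$$
y=\frac{\Delta_u^+}{n_{u+1}-n_u}\quad\text{on }J_u=[n_u/N,\,n_{u+1}/N).
$$
For $0\le n\le n^*$, let $\underline n$ be the largest $n_u\le n$. Then $|X_n-X_{\underline n}|\le\eta N$ and $n-\underline n\le\eta N$. Since $y\ge0$ and $Z_0$ is below $a_i$, for large $N$ we get
\begin{equation}\label{compare}
\frac{X_n-X_{n'}}N\le\int_{n'/N-\eta}^{\underline n/N}y+3\eta+\epsilon1_{\{n'<0\}},\qquad-N\le n'\le n .
\end{equation}
Put $\lambda=1+3\eta$. Let $n_u\le n<n_{u+1}$, $t\in J_u$ and $\max(0,n-l)<n'\le n$. Then $\underline{n'}\le tN$ and $n'/N\ge t-2\eta$. So \eqref{compare} gives
$$
\iota_N(m_{n'})\le k(t):=\iota\Big(\int_{t-\lambda}^ty+4\eta+\epsilon1_{\{t<2\}}\Big).
$$
If $n<l$, then $t<2\eta$, the integral is at least $a_i$, and so $\sigma_0\le k(t)$. By \eqref{lag}, in all cases $\sigma_n\le k_u:=\min_{J_u}k(\cdot)$.

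The numbers $k_u$ depend only on the data. By M, for $\theta\ge0$ we have $\Lambda_{\sigma_n}(\theta)\le\Lambda_{k_u}(\theta)$ on the $u$-th piece. Apply the exponential Chebyshev inequality on the successive pieces, with a separate $\theta\ge0$ on each, and recall that $I_k^+$ vanishes on $(-\infty,0]$. The probability of the data is then at most
\begin{equation}\label{chernoff}
\exp\Big(-N\sum_u\int_{J_u}I^+_{k_u}(y)\,dt\Big)\le\exp\Big(-N\int_0^{n^*/N}I^+_{k(t)}(y(t))\,dt\Big).
\end{equation}

\emph{Step 3: an admissible path.} Put $\hat y(t)=y(\lambda t)$ and $\hat T=n^*/(\lambda N)$. Then $\int_{\lambda t-\lambda}^{\lambda t}y=\lambda m_{\hat y}(t)$. Considering separately the cases $m_{\hat y}(t)\ge r_l$ and $0\le m_{\hat y}(t)<r_l$, we find that
$$
k(\lambda t)\le\iota\big(m_{\hat y}(t)+\rho(t)\big),\qquad\rho(t)=(4+3|r_l|)\eta+\epsilon1_{\{t<2\}}.
$$
So the last integral in \eqref{chernoff} is at least $S=\int_0^{\hat T}c_{\rho(t)}(\hat y,t)\,dt$. We may assume that $S<\infty$.

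For small $\eta$ we have $\rho(t)\le\rho_\kappa$ when $t<2$, and $\rho(t)\le\rho_{\kappa'}$ when $t\ge2$. Apply Lemma \ref{lift} to $\hat y$ with parameter $\kappa$ on $[0,\min(2,\hat T))$. Then apply it to the resulting path with parameter $\kappa'$ on $[-1,\hat T)$. We obtain $\tilde y\ge\hat y$, equal to $a_i$ before time $-2$, with
$$
\int_{-2}^{\hat T}c_0(\tilde y,t)\,dt\le S+3\kappa+(T+2)\kappa'=S+4\kappa .
$$

Since $Z_{n^*}$ is above $b_j$, \eqref{compare} with $n=n^*$ and $n'=n^*-\lfloor(t-\eta)N\rfloor$ gives $\int_{n^*/N-t}^{n^*/N}y\ge b_jt-2\epsilon-O(\eta)$ for $\eta\le t\le1$. As $y\ge0$, it follows for small $\eta$ that
\begin{equation}\label{end}
\int_{\hat T-t}^{\hat T}\tilde y\ge b_jt-3\epsilon,\qquad0\le t\le1 .
\end{equation}
Write $b_j=r_q$. Append to $\tilde y$ the value $w_{q-1}$ for a time $3\epsilon/(w_{q-1}-r_q)$, and then the value $r_q$ for one unit of time. By \eqref{end}, the moving average is at least $r_q-3\epsilon$ during the first stage and at least $r_q$ during the second. So the first stage costs $O(\epsilon)$, with a constant depending only on the model. The second is free, because $\mu_q>r_q$.

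By \eqref{climb} and a time shift, we obtain a path admissible in \eqref{V}. Hence
$$
V(i,j)\le S+4\kappa+O(\epsilon)\le S+\delta/2 .
$$
Together with \eqref{chernoff}, this proves (U), and with it the theorem.\hfill$\square$

\section{Proof of Theorem \ref{example}}\label{s:example}

We first prove \eqref{adjacent}. Let $y$ be admissible for $V(k-1,k)$, and let $t$ be the first time at which $m_y=r_k$. Before $t$ the regime is at most $k-1$, and $I_{k-1}^+(y)=0$ at negative times. By M and Jensen's inequality, the cost is at least
$$
\int_{t-1}^tI^+_{k-1}(y)\ge I_{k-1}(r_k).
$$
This value is attained by taking $y=r_k$ on $[0,1)$ and $y=\mu_k$ on $[1,2]$. The other half of \eqref{adjacent} is the mirror image.

In the example the means are $-1+2p$, $0$ and $1-2p^2$. Stochastic ordering, B, C and \eqref{inter} are immediate for small $p$. Put $\ell=\log(1/p)$. The value $I_k(r)$ is the minimum of $H(Q|P_k)$ over laws $Q$ with mean $r$, and $H(Q|P_k)=-\sum_xQ(x)\log P_k(x)+O(1)$. Therefore, up to terms that stay bounded as $p\to0$,
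$$
I_0(r_1)=0.475\,\ell,\quad I_1(r_1)=0.05\,\ell,\quad I_1(r_2)=0.3\,\ell,\quad I_2(r_2)=0.7\,\ell .
$$
To the same accuracy,
$$
W^D(0)=0.75\,\ell,\qquad W^D(1)=1.175\,\ell,\qquad W^D(2)=0.775\,\ell .
$$
By \cite[Theorem 1]{P2}, the delayed version has limiting speed $\mu_0$ when $p$ is small.

To bound $V(0,2)$, put $t^*=(r_2-\mu_0)/(1-\mu_0)\le0.65$. Take $y=1$ on $[0,t^*)$ and $y=\mu_2$ on $[t^*,t^*+1]$. The first stage costs at most $0.65\,\ell$, since $I_k^+(1)=-\log P_k(\{1\})\le\ell$ for every $k$. The average $m_y$ equals $r_2$ at time $t^*$, increases until time $1$, and is at least $\mu_2$ afterwards. So the second stage is free. The tree $1\to0\to2$ now gives
$$
W(2)\le V(1,0)+V(0,2)\le0.7\,\ell+O(1).
$$
On the other hand, by \eqref{mono} and \eqref{adjacent},
\begin{align*}
W(0)&\ge\min\big(V(1,0),V(1,2)\big)+V(2,1)=0.75\,\ell+O(1),\\
W(1)&\ge V(0,1)+V(2,1)=1.175\,\ell+O(1).
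\end{align*}
For small $p$, the unique minimizer of $W$ is therefore $2$. Theorem \ref{main} gives $s(N)\to\mu_2$.\hfill$\square$

\section{Proof of Theorem \ref{criterion}}\label{s:criterion}

We apply Proposition \ref{reduce} with
$$
v(i,j)=\sum_{q=i+1}^jI_{q-1}(r_q),\qquad v(j,i)=\sum_{q=i+1}^jI_q(r_q),\qquad i<j .
$$
These costs satisfy \eqref{mono}. In a $j$-tree, each gap between $q-1$ and $q$ is crossed by some arrow in the direction of $j$. So the nearest-neighbor tree is optimal, and its cost is $W^D(j)$.

To prove (L), let $\gamma>0$ be small. Let $y$ take the values $r_{i+1}+\gamma,\dots,r_j+\gamma,\mu_j$ in turn, each for one unit of time. Suppose that $3\epsilon<\gamma$. While $y=r_q+\gamma$, we have $\iota(m_y-3\epsilon)\ge q-1$, and $I_k^+(r_q+\gamma)=0$ for $k\ge q$. So Lemma \ref{steer} applies with $f=I_{q-1}(r_q+\gamma)$ during this stage, and with $f=0$ during the last stage. By B, $I_{q-1}$ is continuous at $r_q$, and (L) follows.

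To prove (U), start below $\mu_i$, and let $\tau_q=\min\{n\ge0:m_n\ge r_q-\epsilon\}$. On the event in (U) we have $1\le\tau_{i+1}\le\dots\le\tau_j\le TN$. There are polynomially many possible values $t_{i+1},\dots,t_j$ of these times. Fix one choice, and put
$$
J_q=\{n\ge1:\ t_q-N<n\le t_q\},\qquad Y_q=\sum_{n\in J_q}\big(\alpha_q\xi_n-\Lambda_{q-1}(\alpha_q)\big).
$$
Let $\mathcal E$ be the event that $\tau_q=t_q$ for all $i<q\le j$. On $\mathcal E$,
$$
\sum_{n\in J_q}\xi_n\ge N(r_q-2\epsilon)-(N-|J_q|)\mu_i .
$$
By Jensen's inequality, $\alpha_q\mu_i\le\alpha_q\mu_{q-1}\le\Lambda_{q-1}(\alpha_q)$. Hence
\begin{equation}\label{Yq}
Y_q\ge N\big(I_{q-1}(r_q)-2\epsilon\alpha_q\big)\quad\text{on }\mathcal E .
\end{equation}

For each $n$, the indices of the sets $J_{(\cdot)}$ containing $n$ form an interval $\{q,\dots,q'\}$, possibly empty. If it is nonempty, then $n\le\tau_q$ on $\mathcal E$, so $\sigma_{n-1}<q$ by \eqref{lag}. When $\sigma_{n-1}<q$, \eqref{noshort} says that the factor contributed by $\xi_n$ to $\exp(Y_{i+1}+\dots+Y_j)$ has conditional mean at most $1$. Conditioning successively, we obtain
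$$
E_z\big[\exp(Y_{i+1}+\dots+Y_j);\ \mathcal E\big]\le1 .
$$
With \eqref{Yq}, this gives $\PP_z(\mathcal E)\le\exp\big(-N(v(i,j)-2\epsilon\sum_q\alpha_q)\big)$, and (U) follows. The mirror image uses the second line of \eqref{noshort}.\hfill$\square$

\section{Proof of Theorem \ref{expfam}}\label{s:exp}

The laws $\nu_\theta$, for $\theta$ in a bounded interval, dominate a common nonzero measure. So Doeblin's condition holds and the speed exists.

\medskip
\noindent\emph{Step functions.} Suppose first that $\vartheta_N(m)=\vartheta(m)=\theta_{\iota(m)}$, where $\theta_0<\dots<\theta_l$. Suppose also that the thresholds lie in the interior of the convex hull of $\operatorname{supp}\nu$, and that the laws $P_k=\nu_{\theta_k}$ satisfy A. Then B, C and M hold as well. We claim that
\begin{equation}\label{WF}
W(j)=F(a_j)+\mathrm{const}.
\end{equation}

We have $I_k(w)=I(w)-\theta_kw+\Lambda(\theta_k)$. Let $y$ be measurable, with finitely many values, at each of which $I$ is finite. Put
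$$
L(t)=\int_{t-1}^tI(y)-\int_0^{m_y(t)}\vartheta .
$$
Then $L(t)\ge F(m_y(t))$, with equality if $y$ is constant on $(t-1,t)$. Moreover, for a.e. $t$,
\begin{equation}\label{lyap}
L'(t)=I_k(y(t))-I_k(y(t-1)),\qquad k=\iota(m_y(t)).
\end{equation}

Let $y$ be admissible for $V(i,j)$, $i<j$, with finite cost. Starting from $\max(y,\mu_l)$, iterate the map $\hat y\mapsto\max(y,g(m_{\hat y}))$ on $[0,T]$, keeping the value $a_i$ at negative times. The iterates decrease. Since $g$ is right-continuous, their limit $\hat y$ is a fixed point. It satisfies $\hat y\ge y$ and
$$
I_{\iota(m_{\hat y})}(\hat y)=I^+_{\iota(m_{\hat y})}(y)\le I^+_{\iota(m_y)}(y).
$$
The function $m_{\hat y}$ passes through $b_{i+1},\dots,b_j$. Applying \eqref{lyap} to $\hat y$ gives
\begin{equation}\label{barrier}
V(i,j)\ge\max_{i<q\le j}F(b_q)-F(a_i).
\end{equation}

Equality holds when $j=i+1$. As usual in such problems, the optimal path is a relaxation path run backwards. Write $b_{i+1}=r_q$, and let $w=r_q$ on $[-1,0)$. Then let $w=\mu_{q-1}$ until $m_w$ falls to $r_{q-1}$, let $w=\mu_{q-2}$ until $m_w$ falls to $r_{q-2}$, and so on. Once $w$ takes the value $a_i$, it keeps that value. Each earlier stage ends within one unit of time, because $g(m)<m$ on $(a_i,b_{i+1})$. The function $w$ is nonincreasing, and $m_w$ decreases strictly after each switch. So $w(t)=g(m_w(t))$ for a.e. $t>0$.

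Choose $T$ with $w=a_i$ on $[T-1,T]$, and put $y(t)=w(T-1-t)$. Then $m_y(t)=m_w(T-t)$, so $y(t-1)=g(m_y(t))$ a.e. The last term in \eqref{lyap} therefore vanishes. Since $I_k^+\le I_k$, the cost of $y$ is at most $F(b_{i+1})-F(a_i)$. By \eqref{climb}, equality holds in \eqref{barrier}.

By these facts and their mirror images, the weight $V(i,i')+F(a_i)$ of an arrow $i\to i'$ is at least the largest $F(b_q)$ with $b_q$ between $a_i$ and $a_{i'}$. There is equality for neighbors. In any tree, the arrows of weight at most $u$ form a forest that crosses no $b_q$ with $F(b_q)>u$. So their number is at most the number of $q$ with $F(b_q)\le u$. As this holds for every $u$, the total weight is at least $\sum_qF(b_q)$, and the nearest-neighbor tree attains this bound. Thus
$$
W(j)=\sum_qF(b_q)-\sum_{i\ne j}F(a_i),
$$
which is \eqref{WF}.

Off the thresholds, $F'(m)$ has the sign of $m-g(m)$. So all minimizers of $F$ are among the $a_j$. By Theorem \ref{main}, $\limsup s(N)$ is at most the largest minimizer of $F$. This is also true, trivially, when $\vartheta$ is constant.

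\medskip
\noindent\emph{The general case.} Let $|\vartheta_N|\le\theta^*$, and put $J=[\Lambda'(-\theta^*),\Lambda'(\theta^*)]$. This is a compact interval in the interior of the convex hull of $\operatorname{supp}\nu$. There is a step function $\bar\vartheta$ of the kind just treated such that $|\bar\vartheta|\le\theta^*$, $\bar\vartheta\ge\vartheta_N$ for large $N$, and $\int_J|\bar\vartheta-\vartheta|$ is as small as we wish. To construct it, partition a slight enlargement of $J$ finely by continuity points of $\vartheta$. On each piece, and on the half-line to the left, use a value slightly above that of $\vartheta$ at the right endpoint, truncated at $\theta^*$. On the half-line to the right use $\theta^*$. Finally, move the jumps slightly to the left to ensure A.

The family $\nu_\theta$ is stochastically increasing. Start the walks driven by $\vartheta_N$ and by $\bar\vartheta$ from the same window, and generate their steps from common uniform variables. By induction, every step of the first walk is at most the corresponding step of the second. So $\limsup s(N)$ is at most the largest minimizer of the function $\bar F$ associated with $\bar\vartheta$.

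All minimizers of $F$ and $\bar F$ lie in $J$, and the oscillation of $\bar F-F$ on $J$ is at most $\int_J|\bar\vartheta-\vartheta|$. As this integral tends to $0$, the minimizers of $\bar F$ tend to $m^*$. Hence $\limsup s(N)\le m^*$. The mirror image gives $\liminf s(N)\ge m^*$.\hfill$\square$

\end{document}
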